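\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LDD}{\operatorname{LDD}}
\newcommand{\Sort}{\operatorname{Sort}}
\newcommand{\Search}{\operatorname{Search}}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\Main}{\operatorname{Main}}
\newcommand{\Fail}{\textsc{Fail}}
\newcommand{\E}{\mathbb{E}}

\title{Negative-Weight Shortest Paths from Quicksort and Dijkstra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bernstein, Nanongkai and Wulff-Nilsen that single-source shortest paths with integer weights at least $-W$ can be computed in near-linear time. Our Las Vegas algorithm returns a shortest path tree or a negative cycle in $O(m\log^6(n)\log(nW))$ time, which is within their bound of $O(m\log^8(n)\log W)$.

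The proof drops two main components of earlier ones. It never classifies balls as light or heavy: the graph is decomposed by a quicksort recursion with a random pivot, and a single halving argument bounds both its running time and its cut probability. It also has no Bellman-Ford step or substitute for one: every search is Dijkstra's algorithm on a reweighted subgraph of the input.
\end{abstract}

\section{Introduction}

In the negative-weight single-source shortest paths (SSSP) problem, the input is a directed graph $G=(V,E)$ with $n$ vertices and $m$ edges, a source $s$, and integer weights $w(e)\geq -W$, where $W\geq 2$. The task is to find a shortest path tree from $s$ or a cycle of negative weight.

Bellman-Ford does this in $O(mn)$ time, and classical scaling in $O(m\sqrt n\log W)$ time~\cite{Gol95}. Bernstein, Nanongkai and Wulff-Nilsen~\cite{BNW22} obtained the first near-linear bound, $O(m\log^8(n)\log W)$. Bringmann, Cassis and Fischer~\cite{BCF23} removed most of the logarithmic factors, and Li, Mowry and Rao~\cite{LMR25} reached $O((m+n\log\log n)\log(nW)\log n\log\log n)$. Simpler algorithms were given by Fischer, Haeupler, Latypov, Roeyskoe and Sulser~\cite{FHLRS25} and by Li and Mowry~\cite{LM24}. Deterministic ones are due to Haeupler, Jiang and Saranurak~\cite{HJS25} and to Li~\cite{Li25b}, with a recent speedup by Duong~\cite{Duo26}.

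Even the shortest of these proofs have two substantial components. One is a graph decomposition, which has to distinguish small (\emph{light}) balls from large (\emph{heavy}) ones and treat the two separately. The other is a routine for paths with a few negative edges, usually a hybrid of Bellman-Ford and Dijkstra. This leaves two questions:
\begin{enumerate}[noitemsep]
\item \emph{Can the graph be decomposed without ever looking at the size of a ball?}
\item \emph{Can we avoid searching along negative edges altogether?}
\end{enumerate}

\subsection{Our Result}

Both are possible, and the outcome is a short proof of the following theorem.

\begin{theorem}\label{thm:main}
There is a Las Vegas algorithm that returns a negative-weight cycle if $G$ has one, and a shortest path tree from $s$ otherwise. It runs in $O(m\log^6(n)\log(nW))$ time, both with high probability and in expectation.
\end{theorem}

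Since $\log(nW)=O(\log n\log W)$, this implies the main theorem of~\cite{BNW22} in full. The only outside result we use is Dijkstra's algorithm with a binary heap. We aim for simplicity alone: the bounds of~\cite{BCF23,LMR25,Li25b} are better by several logarithmic factors, and the algorithm of~\cite{Li25b} is deterministic.

\paragraph{Comparison with the simplest earlier proofs.}
The algorithm of~\cite{FHLRS25} is the closest to ours. It imports its decomposition from~\cite{ABC24}, imports scaling and negative-cycle finding from~\cite{BNW22,BCF23}, and simulates the hybrid in a layered graph. The algorithm of~\cite{LM24} imports a decomposition, the hybrid and a routine for DAG edges, and then analyzes the hybrid in the presence of negative cycles. The algorithm of~\cite{Li25b} builds overlapping pieces through separate light and heavy cases, controls the growth caused by the overlap, and runs the hybrid on an auxiliary graph of vertex copies.

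Our proof has no light/heavy distinction, hybrid, vertex copies, strongly connected components, degree reduction or separate search for a negative cycle. Sections~\ref{sec:prelim}--\ref{sec:ldd} contain all of it, including the decomposition, the scaling and the high-probability bound.

\subsection{Techniques}

\paragraph{Decomposition by quicksort.}
An \emph{ordered partition} is a map $\pi:V\to\{1,\dots,n\}$. Vertices with the same value form a \emph{cluster}, and an edge $(u,v)$ is \emph{backward} if $\pi(u)>\pi(v)$. We use directed low-diameter decompositions in the following form.

\begin{lemma}\label{lem:ldd}
There is a randomized algorithm $\LDD(G,\ell,D)$ that behaves as follows.
\begin{itemize}[noitemsep]
\item INPUT: non-negative integer edge lengths $\ell$ and an integer $D\geq1$.
\item OUTPUT: an ordered partition $\pi$ such that, with $L=\lceil\log_2 n\rceil+2$,
  \begin{enumerate}[label=(\alph*),noitemsep]
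  \item whenever $\pi(u)=\pi(v)$, there is a path in $G$ from $u$ to $v$ of length at most $24L^2D$;
  \item each fixed walk of length at most $D$ has, with probability at least $1/2$, no backward edge.
  \end{enumerate}
\item RUNNING TIME: $O(m\log^2 n)$ in expectation.
\end{itemize}
\end{lemma}

These guarantees are essentially those of~\cite{BNW22}, phrased for whole paths as in~\cite{HJS25}, and stronger ones are known~\cite{BFHL25,Li25a,LMR25}. Our contribution is the construction and its proof. We pick a random pivot and a random radius, make the intersection of the in-ball and the out-ball a cluster, and recurse on the other three parts. The recursion may be very unbalanced, but each vertex lies in only $O(\log n)$ balls in expectation (Lemma~\ref{lem:hits}). This one fact gives both the running time and property (b).

With infinite radius, this recursion is the strong-components algorithm of Coppersmith, Fleischer, Hendrickson and P{\i}nar~\cite{CFHP05}. Fineman~\cite{Fin18} used it, also with distance-limited searches, to build shortcuts. He showed by an antisymmetry argument that a random pivot discards a constant fraction of the relevant ancestors in expectation. Lemma~\ref{lem:hits} is a weighted version of that argument, in which a vertex counts according to the probability that its ball reaches the target. Geometrically distributed radii are standard~\cite{LS93,Bar96,BNW22}.

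\paragraph{Scaling in small steps.}
The algorithms above halve the most negative weight in each scaling step. The paths they must find then cross the decomposition polylogarithmically often, which is why they need the hybrid. We shrink the most negative weight only by a factor $1-1/\Theta(\log^2 n)$. The relevant paths are then so short that, with constant probability, they have no backward edge at all, and Dijkstra's algorithm finds them. Negative cycles become easy to handle too, because every search terminates and returns simple paths.

Within a step we follow the bottom-up scheme of~\cite{FHLRS25}. The independent decompositions at doubling scales, the minimum over the previous scale's price functions, and the offset by cluster index all come from there. Closing a long path inside a cluster into a negative cycle is the central idea of~\cite{BNW22}, and \cite{LM24} used it to output the cycle. Restarting slow steps is taken from~\cite{BCF23}. To our knowledge, the quicksort proof of Lemma~\ref{lem:ldd} and the use of small steps to remove the hybrid are new.

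\section{Preliminaries}\label{sec:prelim}

We assume that $n\geq2$ and that no vertex is isolated, so $n=O(m)$. Throughout,
\[
L=\lceil\log_2 n\rceil+2 \qquad\text{and}\qquad K=49L^2 .
\]
Note that $L\geq3$ and $4n\leq 2^L$. A \emph{walk} may repeat vertices and edges, and it may be empty. For a walk $P$ and edge weights $c$, we write $|P|$ for its number of edges and $c(P)$ for its weight, both counted with multiplicity. For a number $b$, the weights $c+b$ are obtained by adding $b$ to every edge.

All integers we compute have absolute value at most $n^{O(1)}\max\{W,\max_e w(e)\}$. As usual, arithmetic on such integers and drawing one uniformly from a range take constant time.

\paragraph{Price functions.}
A \emph{price function}~\cite{Joh77} is a map $\phi:V\to\mathbb Z$. It turns weights $c$ into $c_\phi(u,v)=c(u,v)+\phi(u)-\phi(v)$. By telescoping, a walk $P$ from $x$ to $y$ has
\begin{equation}\label{eq:telescope}
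c_\phi(P)=c(P)+\phi(x)-\phi(y).
\end{equation}

\section{The Framework}

Besides $\LDD$, the algorithm has one basic subroutine, a scaling step called $\Lift$, and an outer loop called $\Main$.

\subsection{The Basic Subroutine}

Given weights $c$, possibly negative, we say that $\phi$ \emph{clears} a walk if $c_\phi(e)\geq0$ for each of its edges $e$.

\begin{lemma}[$\Search$]\label{lem:search}
There is an algorithm $\Search(H,c,\Phi)$ that takes an edge set $H\subseteq E$, weights $c$ and a set $\Phi$ of price functions, and runs in $O((1+|\Phi|)\,m\log n)$ time. For every vertex $v$ it returns a simple path $P_v$ in $H$ ending at $v$, stored by parent pointers, and its weight $d(v)=c(P_v)\leq0$. If $Q$ is a walk in $H$ that ends at $v$ and is cleared by some $\phi\in\Phi$, then $d(v)\leq c(Q)$.
\end{lemma}

\begin{proof}
For each $\phi\in\Phi$, keep only the edges $e\in H$ with $c_\phi(e)\geq0$, weighted by $c_\phi$. Let $M=\max_x\phi(x)$, add a dummy source with an edge of weight $M-\phi(x)\geq 0$ to each vertex $x$, and run Dijkstra's algorithm. By~\eqref{eq:telescope}, a dummy edge followed by a walk $Q$ ending at $v$ has weight $M+c(Q)-\phi(v)$. So the tree path to $v$, without its dummy edge, minimizes $c$ among the walks in $H$ that end at $v$ and are cleared by $\phi$. Let $P_v$ have the least $c$-weight among these $|\Phi|$ paths and the empty path at $v$.
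\end{proof}

\subsection{The Interface of the Scaling Step}

The scaling step takes non-negative lengths. It either lifts all of them to at least $b$, or finds a closed walk whose mean length is below $Kb$.

\begin{theorem}[$\Lift$]\label{thm:lift}
There is a randomized algorithm $\Lift(G,\ell,b)$ that behaves as follows.
\begin{itemize}[noitemsep]
\item INPUT: non-negative integer edge lengths $\ell$ and an integer $b\geq1$.
\item OUTPUT: \Fail, with probability at most $1/8$, and otherwise one of
  \begin{enumerate}[label=(\roman*),noitemsep]
  \item a price function $\phi$ with $\ell_\phi(e)\geq b$ for all $e\in E$;
  \item a closed walk $C$ with $|C|<2n$ and $\ell(C)<Kb\,|C|$.
  \end{enumerate}
\item RUNNING TIME: $O(m\log^4 n)$ in the worst case.
\end{itemize}
\end{theorem}

\section{Algorithm $\Lift$ (Theorem~\ref{thm:lift})}

\subsection{Overview}

Put $c=\ell-b$, so that the goal is a price function making $c$ non-negative. Algorithm~\ref{alg:lift} works in \emph{levels} $h=1,2,4,\dots$. Each level draws $4L$ ordered partitions and, for each of them, builds a price function under which only backward edges can be negative. The last level uses the partition with a single cluster, which has no backward edges.

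The price function comes from a search for the lightest paths inside clusters. A walk with $c$-weight at most $0$ and fewer than $h$ edges has length at most $hb$. Very likely it is cleared by a price function of the previous level, so the search does at least as well as this walk. Hence a path found by the search can be improved only by a walk with at least $h$ edges. Such a walk has small mean length, and it has enough edges to pay for the return trip across its cluster.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Lift(G,\ell,b)$}\label{alg:lift}
$c\gets\ell-b$, and all sets $\Phi_{1/2},\Phi_1,\Phi_2,\Phi_4,\dots$ start empty\;
\For{$h=1,2,4,\dots$}{
  \For{$i=1$ \KwTo $4L$}{
    $\pi\gets\LDD(G,\ell,2hb)$ if $h\leq n$, and $\pi\equiv1$ if $h>n$\;
    $H\gets\{(u,v)\in E:\pi(u)=\pi(v)\}$\;
    compute $d(v)$ and $P_v$ for all $v$ by $\Search(H,c,\Phi_{h/2})$\;
    \If{some $(u,v)\in H$ has $d(u)+c(u,v)<d(v)$\label{line:test}}{
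      $P\gets P_u$ followed by $(u,v)$\label{line:P}\;
      \lIf{$|P|<h$}{\Return \Fail\label{line:fail}}
      \Return $P$ followed by an $\ell$-shortest path in $G$ from $v$ to the start of $P$\label{line:cycle}\;
    }
    \lIf{$h>n$}{\Return $d$\label{line:price}}
    add the price function $d-nb\,\pi$ to $\Phi_h$\label{line:add}\;
  }
}
\end{algorithm}

\subsection{Full Analysis}

The algorithm stops at the latest in the first level with $h>n$. So there are at most $L$ levels and at most $4L^2$ iterations of the inner loop. The walk $P$ of Line~\ref{line:P} lies in $H$, ends at $v$, and satisfies
\begin{equation}\label{eq:P}
1\leq|P|\leq n\qquad\text{and}\qquad c(P)<d(v)\leq0 .
\end{equation}

\begin{lemma}\label{lem:correct}
Every output other than \Fail{} is of type (i) or (ii).
\end{lemma}

\begin{proof}
At Line~\ref{line:price} we have $H=E$, and no edge satisfied the condition of Line~\ref{line:test}. Thus $c_d\geq0$, that is, $\ell_d\geq b$.

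At Line~\ref{line:cycle} we have $h\leq|P|\leq n$, so $\pi$ came from $\LDD(G,\ell,2hb)$. The two ends of $P$ lie in one cluster. By Lemma~\ref{lem:ldd}(a), the return path exists and has length at most $48L^2hb\leq48L^2b|P|$. We find it by Dijkstra's algorithm, so it has fewer than $n$ edges. By~\eqref{eq:P}, $\ell(P)<b|P|$. The closed walk $C$ therefore has $|C|<2n$ and $\ell(C)<(48L^2+1)\,b|P|\leq Kb|C|$.
\end{proof}

\begin{lemma}\label{lem:clears}
The price function $\phi=d-nb\,\pi$ of Line~\ref{line:add} clears every walk that has no backward edge under $\pi$.
\end{lemma}

\begin{proof}
If $\pi(u)=\pi(v)$, then $c_\phi(u,v)=c_d(u,v)\geq0$ by Line~\ref{line:test}. Suppose $\pi(u)<\pi(v)$. Since $c\geq-b$ and $P_u$ is simple, $d(u)\geq-(n-1)b$. Also $d(v)\leq0$. So $c_\phi(u,v)\geq-b-(n-1)b+nb=0$.
\end{proof}

\begin{lemma}\label{lem:fail}
Line~\ref{line:fail} returns \Fail{} with probability at most $1/16$.
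\end{lemma}

\begin{proof}
The inputs to $\LDD$ do not depend on earlier outcomes, so we may view all partitions as drawn independently in advance. There is no failure at $h=1$, because $|P|\geq1$.

Fix an iteration with $h\geq2$ and a vertex $v$. Among the walks in $H$ that end at $v$ and have fewer than $h$ edges, let $Q$ minimize $c$, with ties broken by a fixed rule. The empty walk is a candidate, so $c(Q)\leq0$, and
\[
\ell(Q)=c(Q)+b|Q|\leq hb .
\]
The walk $Q$ is determined by this iteration's partition. It is therefore independent of the $4L$ partitions of level $h/2$, which were drawn with $D=hb$. By Lemma~\ref{lem:ldd}(b), the probability that $Q$ has a backward edge in each of them is at most $2^{-4L}$. The probability that this happens for some iteration and some vertex is at most $4L^2n\,2^{-4L}\leq L^28^{-L}<1/16$.

Suppose it never happens, and the algorithm reaches Line~\ref{line:P} with an edge $(u,v)$. Let $Q$ be the walk defined for that iteration and $v$. By Lemma~\ref{lem:clears}, some $\phi\in\Phi_{h/2}$ clears $Q$. By~\eqref{eq:P} and Lemma~\ref{lem:search}, $c(P)<d(v)\leq c(Q)$. The choice of $Q$ now forces $|P|\geq h$.
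\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
By Lemmas~\ref{lem:ldd} and~\ref{lem:search}, an iteration takes $O(m\log^2n)$ expected time. The expected total is thus $O(m\log^4n)$. We stop the algorithm and return \Fail{} if it exceeds $16$ times this bound. By Markov's inequality this adds at most $1/16$ to the failure probability. Lemmas~\ref{lem:correct} and~\ref{lem:fail} complete the proof.
\end{proof}

\section{Algorithm $\Main$ (Theorem~\ref{thm:main})}

Algorithm~\ref{alg:main} multiplies the weights by $nK$ and adds a surcharge $B$ to every edge to make it non-negative. It then uses $\Lift$ to remove the surcharge, about a $1/K$ fraction at a time, until what is left is too small to matter.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Main(G,w,s)$}\label{alg:main}
$B\gets nKW$ and $\ell\gets nKw+B$\;
\While{$B\geq K$}{
  $b\gets\lfloor B/K\rfloor$, and run $\Lift(G,\ell,b)$ with fresh randomness\;
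  \lIf{it returns a price function $\phi$}{$\ell\gets\ell_\phi-b$ and $B\gets B-b$}
  \lIf{it returns a closed walk $C$}{\Return a $w$-negative cycle contained in $C$}
}
\Return the tree computed by Dijkstra's algorithm from $s$ with lengths $\ell$\;
\end{algorithm}

\paragraph{Correctness.}
Let $\psi$ be the sum of the price functions returned so far. By induction and Theorem~\ref{thm:lift}, we always have $B\geq0$ and
\begin{equation}\label{eq:invariant}
\ell=(nKw)_\psi+B\geq0 .
\end{equation}
In particular, each call to $\Lift$ has a valid input, and every closed walk $C$ has $nK\,w(C)=\ell(C)-B|C|$.

If $\Lift$ returns a closed walk $C$, then $\ell(C)<Kb|C|\leq B|C|$, so $w(C)<0$. Traverse $C$ and cut off a simple cycle whenever a vertex repeats. This splits $C$ into simple cycles in $O(n)$ time, and one of them is negative.

Now suppose the loop ends, so that $B<K$. Every simple cycle $C$ has $nK\,w(C)\geq-B|C|>-nK$. As $w(C)$ is an integer, $G$ has no negative cycle. Let $P$ be a path from $s$ in the returned tree, and let $Q$ be any simple path with the same ends. From $\ell(P)\leq\ell(Q)$, \eqref{eq:telescope} and~\eqref{eq:invariant} we get
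\[
nK\,\bigl(w(P)-w(Q)\bigr)\leq B\,(|Q|-|P|)<nK .
\]
By integrality $w(P)\leq w(Q)$, so the tree is a shortest path tree for $w$.

\paragraph{Running time.}
Inside the loop $b\geq B/(2K)$, so each returned price function multiplies $B$ by at most $1-1/(2K)$. The algorithm therefore stops after at most $T=\lceil2K\ln(nW)\rceil$ calls that do not fail. The numbers stay within the size stated in Section~\ref{sec:prelim}, because a returned price function has values in $[-nb,0]$ and the corresponding values of $b$ sum to at most $nKW$.

Whatever the history, a call fails with probability at most $1/8$. If there are more than $j\geq2T$ calls, then at least half of the first $j$ have failed. By a union bound over the set of failed calls, this has probability at most $2^j8^{-j/2}=2^{-j/2}$. So the number of calls has expectation $O(T)$, and it is at most $2T$ except with probability $2^{-T}=n^{-\Omega(\log^2n)}$. Each call costs $O(m\log^4n)$ and $T=O(\log^2(n)\log(nW))$. This proves Theorem~\ref{thm:main}, given Lemma~\ref{lem:ldd}.

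\section{Algorithm for Low-Diameter Decomposition}\label{sec:ldd}

It remains to prove Lemma~\ref{lem:ldd}. For $X\subseteq V$, let $\dist_X$ denote distance under $\ell$ in the induced subgraph $G[X]$.

\paragraph{The radius.}
Let $\Delta=8LD$. Toss a fair coin until it shows a tail or has shown $L$ heads, and let $g$ be the number of heads. A \emph{random radius} is an integer $r$ drawn uniformly from $[g\Delta,(g+1)\Delta)$. Put $f(t)=\Pr[r\geq t]$, so that $f$ is non-increasing, $f(0)=1$ and $f(\infty)=0$. For $j<L$ we have $\Pr[g=j]=\Pr[g>j]$. Hence
\begin{equation}\label{eq:radius}
\Pr[r=t]\leq\frac{f(t)}{\Delta}\quad\text{for }0\leq t<L\Delta,
\qquad\text{and}\qquad
\Pr[r\geq L\Delta]=2^{-L}\leq\frac1{4n}.
\end{equation}

\paragraph{The algorithm.}
$\LDD(G,\ell,D)$ runs $\Sort(V)$, given in Algorithm~\ref{alg:sort}, and sets $\pi(v)=i$ if $v$ is in the $i$-th cluster that is output. Calls on the empty set are skipped. Every call puts its pivot into a cluster, so there are at most $n$ calls and at most $n$ clusters.

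\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Sort(X)$}\label{alg:sort}
draw a uniformly random pivot $z\in X$ and, independently, a random radius $r$\;
$I\gets\{x\in X:\dist_X(x,z)\leq r\}$ and $O\gets\{x\in X:\dist_X(z,x)\leq r\}$\;
$\Sort(I\setminus O)$; \ output the cluster $I\cap O$; \ $\Sort(X\setminus(I\cup O))$; \ $\Sort(O\setminus I)$\label{line:order}\;
\end{algorithm}

\subsection{Each Vertex Lies in Few Balls}

\begin{lemma}\label{lem:hits}
For every vertex $v$, the expected number of calls with $v\in O$ is at most $L$. The same holds for $v\in I$.
\end{lemma}

\begin{proof}
Reversing all edges exchanges $I$ and $O$, so it suffices to treat $O$. For a set $X$ containing $v$, let $N(X)$ be the number of calls with $v\in O$ during $\Sort(X)$, including the first call. Define
\[
p_X(x)=f(\dist_X(x,v))\qquad\text{and}\qquad Z(X)=\sum_{x\in X}p_X(x),
\]
and put $N(\emptyset)=Z(\emptyset)=0$. Here $p_X(x)$ is the probability that $v\in O$ when the pivot is $x$. Since $p_X(v)=1$, we have $1\leq Z(X)\leq n$. We prove by induction on $|X|$ that
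\begin{equation}\label{eq:tail}
\Pr[N(X)>k]\leq2^{-k}Z(X)\qquad\text{for all integers }k\geq0 .
\end{equation}
This is clear if $X=\emptyset$ or $k=0$, so let $v\in X$ and $k\geq1$.

Consider the first call. Let $Y$ be the set of the recursive call that receives $v$, or $Y=\emptyset$ if $v\in I\cap O$. Then $|Y|<|X|$. Distances in $G[Y]$ are at least those in $G[X]$, so
\[
Z(Y)\leq\sum_{x\in Y}p_X(x)\leq Z(X).
\]
For any outcome of the first call with $v\notin O$ we have $N(X)=N(Y)$. By induction, the conditional probability of $N(X)>k$ is then at most $2^{-k}Z(X)$.

Now condition on $v\in O$. By Bayes' rule, the pivot equals $z$ with probability $p_X(z)/Z(X)$. Moreover $Y\subseteq O\setminus I$, so each $x\in Y$ has $\dist_X(z,x)\leq r<\dist_X(x,z)$. Therefore
\[
\E[Z(Y)\mid v\in O]\;\leq\;\frac1{Z(X)}\sum_{\substack{z,x\in X\\ \dist_X(z,x)<\dist_X(x,z)}}p_X(z)\,p_X(x)\;\leq\;\frac{Z(X)}2 .
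\]
The last step holds because the sum over all ordered pairs is $Z(X)^2$, and the strict inequality cannot hold for both $(z,x)$ and $(x,z)$. In this case $N(X)=1+N(Y)$, so by induction
\[
\Pr[N(X)>k\mid v\in O]\leq2^{-(k-1)}\,\E[Z(Y)\mid v\in O]\leq2^{-k}Z(X).
\]
This proves~\eqref{eq:tail}. Summing over $k$ gives $\E[N(V)]\leq\sum_{k\geq0}\min\{1,n2^{-k}\}\leq\lceil\log_2n\rceil+2=L$.
\end{proof}

\subsection{Running Time Analysis}

Keep each pending set in an array, and let every vertex record its array and its position there. A call finds $I$ and $O$ by two Dijkstra searches from $z$ that ignore vertices outside $X$ and stop at radius $r$. It then resets the labels it touched and moves the vertices of $I\cup O$ to new arrays, deleting each by a swap with the last entry. The old array now holds $X\setminus(I\cup O)$ and is passed on without being scanned.

A call thus spends time proportional to $(1+\deg v)\log n$ on each $v\in I\cup O$, where $\deg v$ counts the edges of $G$ entering or leaving $v$. By Lemma~\ref{lem:hits}, the expected total is at most a constant times $L\sum_v(1+\deg v)\log n$, which is $O(m\log^2n)$.

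\subsection{Bounding the Probability of a Backward Edge}

Suppose $e=(u,v)$ is backward, and consider the call that separates $u$ from $v$. Line~\ref{line:order} lists $I$ before $X\setminus I$, and within each of these two sets it lists the vertices of $O$ last. So in this call $u,v\in X$, and either $e$ \emph{enters} $I$ (that is, $u\notin I$ and $v\in I$) or $e$ \emph{leaves} $O$ (that is, $u\in O$ and $v\notin O$).

Take any call with $u,v\in X$. Condition on its pivot $z$ and on everything before it, and let $a=\dist_X(z,u)$. The edge can leave $O$ only if $a\leq r<a+\ell(e)$, so by~\eqref{eq:radius},
\[
\Pr[\,e\text{ leaves }O\text{ and }r<L\Delta\,]\leq\frac{\ell(e)}{\Delta}\,f(a)=\frac{\ell(e)}\Delta\,\Pr[u\in O].
\]
Take expectations and sum over the calls. By Lemma~\ref{lem:hits}, the probability that $e$ leaves $O$ in some call with $r<L\Delta$ is at most $L\,\ell(e)/\Delta$. The same bound holds for entering $I$, by the symmetric argument with $v$ in place of $u$. By~\eqref{eq:radius}, the probability that any of the at most $n$ calls has $r\geq L\Delta$ is at most $1/4$. A fixed walk of length at most $D$ thus has a backward edge with probability at most
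\[
\frac{2LD}{\Delta}+\frac14=\frac12 .
\]
This is property (b).

\subsection{Diameter Analysis}

If $u$ and $v$ lie in the cluster $I\cap O$ of some call, then going through its pivot takes $u$ to $v$ within length
\[
2r\leq2(L+1)\Delta=16L(L+1)D\leq24L^2D .
\]
This is property (a), and the proof of Lemma~\ref{lem:ldd} is complete.

\end{document}
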